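\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{bussproofs}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\EnableBpAbbreviations

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\newcommand{\Q}{\mathsf{Q}}
\newcommand{\BW}{\mathsf{BW}}
\newcommand{\val}[1]{[\![#1]\!]}
\newcommand{\ob}{\mathsf{b}}
\newcommand{\ot}{\mathsf{t}}
\newcommand{\oo}{\mathsf{o}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Int}{Int}

\title{Algebraic and Topological Incompleteness of Predicate Extensions of Intermediate Logics via Non-Well-Founded Derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\sloppy

\begin{abstract}
By the theorem of H. Rasiowa and R. Sikorski, the intuitionistic predicate calculus is complete with respect to complete Heyting algebras and topological spaces. We show that this theorem fails for the least predicate extension of a tabular intermediate logic, even if arbitrary Heyting-valued sets are allowed as domains. We also prove that, for $n\geqslant 6$, the predicate logics of complete Heyting algebras and of topological spaces of width at most $n$ are not recursively enumerable.
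\end{abstract}

\section{Introduction}
\label{s0}

The intuitionistic predicate calculus proves exactly the sentences that are true in all models with truth values in a complete Heyting algebra. It is enough to take topologies as algebras and to keep the domain constant \cite{rs1963}. Every intermediate propositional logic $L$ has a least predicate extension $\Q L$, and one may ask whether $\Q L$ is likewise complete with respect to the complete Heyting algebras that validate $L$. For this question to concern quantifiers, $L$ itself should be complete with respect to such algebras. (Whether this is always so is the question of A. V. Kuznetsov; see \cite{bgj}.) The basic case is that of \emph{tabular} logics, i.e., logics of a single finite algebra.

For relational semantics, the corresponding question has a negative answer for wide classes of logics, as shown by H. Ono, V. B. Shehtman and D. P. Skvortsov, and S. Ghilardi \cite{ghilardi1991,gss2009,ss1990}. Completeness for all canonical $L$ was recovered by passing to Kripke metaframes \cite{ss1993}. Much less is known about algebraic semantics. The original proof uses MacNeille completions, which preserve only two nontrivial varieties of Heyting algebras \cite{hb2004}. J. Harding \cite{harding2008} found another completion, which covers the three-valued logic. In the modal setting, A. V. Kudinov and V. B. Shehtman \cite{ks} proved neighborhood completeness with constant domains for a family of pretransitive Horn logics. Predicate logics that are incomplete for constant domains go back to H. Ono \cite{ono1973}, but the examples known to us have additional quantifier axioms. As far as we know, the question has remained open for the calculi $\Q L$ with tabular, or even canonical, $L$, both for constant domains and for Heyting-valued sets.

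Recently, P. Razumnyi and D. S. Shamkanov \cite{rsh2026}, continuing \cite{shamkanov2020}, axiomatized the predicate modal logic of scattered spaces by means of non-well-founded derivations. We take two ideas from their work. First, a semantics that carries an ordinal rank validates infinite derivations, provided that the rank drops infinitely often along each infinite branch. Second, a constant-domain model can be built by placing new points under earlier models and specifying their neighborhoods by filters. Our spaces need not be scattered, so we find the rank elsewhere: the domain of any model can be well-ordered, and the bounded quantifier then behaves as a G\"odel--L\"ob modality.

We answer the above question in the negative. Let $\BW_n$ be the logic of frames of width at most $n$. For each $n\geqslant 6$, we find a tabular logic $L_n\supset\BW_n$ such that $\Q L$ is incomplete whenever $\BW_n\subset L\subset L_n$. For $\BW_n$ itself, no effective set of further axioms restores completeness. This contrasts with Kripke frames of width at most $n$, which form an elementary class and so have a recursively enumerable predicate logic.

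The plan is as follows. In \S\ref{s1}, we add non-well-founded derivations to $\Q L$ and give a cyclic proof that leads to a sentence $\Phi_n$. In \S\ref{s2}, we show that $\Phi_n$ is valid. In \S\ref{s3}, we refute it in a functor model. In \S\ref{s4}, we convert finite acyclic functor models into topological ones. The two main theorems are obtained in \S\ref{s5}, and the last section lists some remaining questions.

\section{Non-well-founded derivations}
\label{s1}

This section introduces the calculi and contains the syntactic part of our argument.

We use the connectives $\bot,\wedge,\vee,\to$ and both quantifiers. There are countably many predicate symbols of each arity, and no equality, function symbols or constants. The calculus $\Q L$ is the intuitionistic predicate calculus with all substitution instances of formulas of $L$ as additional axioms. The logic $\BW_n$ is axiomatized by
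\[\bigvee_{i=0}^{n}\Bigl(p_i\to\bigvee_{j\neq i}p_j\Bigr).\]
This formula is valid on a preorder if and only if no point has $n+1$ pairwise incomparable successors \cite{cz1997}.

Let $\Q L^\prec$ be the calculus $\Q L$ in the language with a new binary symbol $\prec$, together with the axiom scheme
\begin{equation}\label{lin}
u\prec w\;\vee\; w\prec u\;\vee\;(A\to A[u\mapsto w]).
\end{equation}
Fix a variable $v$ and put $\Box A := \forall u\,(u\prec v\to A[v\mapsto u])$, where $u$ is fresh. An \emph{$\infty$-proof over $L$} is a possibly infinite tree of formulas whose leaves are theorems of $\Q L^\prec$ and whose other vertices are obtained by the rules
\[
\AXC{$A$}\AXC{$A\to B$}\LeftLabel{$\mathsf{mp}$}\RightLabel{,}\BIC{$B$}\DisplayProof
\qquad
\AXC{$A$}\LeftLabel{$\mathsf{nec}$}\RightLabel{.}\UIC{$\Box A$}\DisplayProof
\]
As in \cite{rsh2026}, each infinite branch has to pass through ($\mathsf{nec}$) infinitely often. If we delete the premises of all applications of ($\mathsf{nec}$), together with everything above them, the remaining tree is finite by K\"onig's lemma. Its height is called the \emph{local height} of the $\infty$-proof.

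Fix $n\geqslant 6$. We take unary symbols $P_0,\dotsc,P_{n-1},\Lambda$ and binary symbols $A_0,A_1,S_0,S_1$. Throughout, $s$ and $s'$ range over $\{0,1\}$. Put
\begin{gather*}
W_j(x):=P_j(x)\to\bigvee_{i\neq j}P_i(x),\qquad T(x):=W_0(x),\qquad U(x):=\bigvee_{j=1}^{n-1}W_j(x),\\
Z_s(x):=\forall y\,\bigl(S_s(x,y)\to U(y)\vee T(x)\bigr),\qquad
F(x):=U(x)\vee\bigvee_{s}\forall u\,\bigl(A_s(x,u)\to Z_s(x)\bigr).
\end{gather*}
Let $\Gamma$ be the conjunction of the universal closures of the formulas
\begin{gather}
A_0(x,u)\wedge A_1(x,u)\to T(x),\label{h1}\\
\Lambda(x)\wedge S_s(x,y)\wedge A_{1-s}(x,u)\wedge\bigl(A_{s'}(y,u)\to Z_{s'}(y)\bigr)\to T(x),\label{h2}\\
\Lambda(x)\wedge S_s(x,y)\to\Lambda(y)\vee T(x),\label{h3}
\end{gather}
and let
\[\Phi_n:=\Gamma\to\forall x\,(\Lambda(x)\to F(x)).\]
The symbol $\Lambda$ will matter only in Theorem \ref{nonre}. We write $G(v)$ for the result of replacing the two quantifiers $\forall u$ displayed in $F(x)$ with bounded ones:
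\[G(v):=\Gamma\to\forall x\,\Bigl(\Lambda(x)\to U(x)\vee\bigvee_{s}\forall u\,\bigl(u\prec v\wedge A_s(x,u)\to Z_s(x)\bigr)\Bigr).\]

The axiom of bounded width is used only in the following lemma.

\begin{lem}\label{prime}
For any formulas $B_0$ and $B_1$, the calculus $\Q\BW_n^\prec$ proves
\[(B_0\wedge B_1\to T(x))\to U(x)\vee(B_0\to T(x))\vee(B_1\to T(x)).\]
\end{lem}
\begin{proof}
We omit the argument $x$. Substitute $P_0\wedge B_0$, $P_0\wedge B_1$, $P_1,\dotsc,P_{n-1}$ into the axiom of $\BW_n$. The disjunct with the premise $P_j$, where $j\geqslant 1$, implies $W_j$ and hence $U$. The disjunct with the premise $P_0\wedge B_s$ is
\[P_0\wedge B_s\to(P_0\wedge B_{1-s})\vee P_1\vee\dotsb\vee P_{n-1}.\]
Together with $B_0\wedge B_1\to T$, it implies $B_s\to T$.
\end{proof}

The next proof uses the familiar device of separating two existential statements by comparing their witnesses, as in Rosser's argument.

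\begin{lem}\label{step}
The calculus $\Q\BW_n^\prec$ proves $\Box G(v)\to G(v)$ and $\forall u\,G(u)\to\Phi_n$.
\end{lem}
\begin{proof}
We reason inside the calculus. Let $\Delta(u)$ be $u\prec v$ for the first formula and $\top$ for the second. Assume $\forall u\,(\Delta(u)\to G(u))$, $\Gamma$ and $\Lambda(x)$. We have to derive
\begin{equation}\label{goal}
U(x)\vee\bigvee_s\forall u\,\bigl(\Delta(u)\wedge A_s(x,u)\to Z_s(x)\bigr).
\end{equation}
Put
\[C_s(u):=\exists w\,(w\prec u\wedge A_s(x,w)),\qquad B_s:=\exists u\,\bigl(A_s(x,u)\wedge(C_{1-s}(u)\to T(x))\bigr).\]

First we check that $B_0\wedge B_1\to T(x)$. Let $u_0$ and $u_1$ be witnesses for $B_0$ and $B_1$, and apply (\ref{lin}). If $u_s\prec u_{1-s}$, then $C_s(u_{1-s})$ holds, and the choice of $u_{1-s}$ gives $T(x)$. In the remaining case we have $A_0(x,u_1)$ and $A_1(x,u_1)$, so $T(x)$ follows from (\ref{h1}).

By Lemma \ref{prime}, either $U(x)$ holds, and we are done, or $B_s\to T(x)$ holds for some $s$. In the latter case we derive the $s$th universal disjunct of (\ref{goal}). Assume $\Delta(u)$, $A_s(x,u)$ and $S_s(x,y)$. We need $U(y)\vee T(x)$. By (\ref{h3}), we may assume $\Lambda(y)$. Since $\Delta(u)$ holds, we have $G(u)$, which we apply to $y$.

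Case 1. If $U(y)$ holds, there is nothing to prove.

Case 2. Suppose that, for some $s'$, we have $A_{s'}(y,w)\to Z_{s'}(y)$ for all $w\prec u$. By (\ref{h2}), $A_{1-s}(x,w)\to T(x)$ for all $w\prec u$, i.e., $C_{1-s}(u)\to T(x)$. Thus $u$ is a witness for $B_s$, and we obtain $T(x)$.
\end{proof}

\begin{prop}\label{cyclic}
The formula $G(v)$ has an $\infty$-proof over $\BW_n$.
\end{prop}
\begin{proof}
Repeat the figure
\[
\AXC{$\vdots$}\noLine\UIC{$G(v)$}
\LeftLabel{$\mathsf{nec}$}\UIC{$\Box G(v)$}
\AXC{$\Box G(v)\to G(v)$}
\LeftLabel{$\mathsf{mp}$}\BIC{$G(v)$}
\DisplayProof
\]
infinitely many times. The leaves are theorems by Lemma \ref{step}, and the only infinite branch passes through ($\mathsf{nec}$) in every copy.
\end{proof}

\section{Algebraic and topological semantics}
\label{s2}

We now recall the semantics and show that $\infty$-proofs are sound for it.

A \emph{Heyting-valued model} consists of a complete Heyting algebra $\mathbf H$, a nonempty set $D$, a function $E\colon D\to\mathbf H$ with $\bigvee_{d}E(d)=1$, and a function $D^k\to\mathbf H$ for each $k$-ary predicate symbol. The connectives are evaluated by the operations of $\mathbf H$, and
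\[\val{\forall x\,A(x)}=\bigwedge_{d\in D}(E(d)\to\val{A(d)}),\qquad\val{\exists x\,A(x)}=\bigvee_{d\in D}(E(d)\wedge\val{A(d)}).\]
A sentence is \emph{true} if its value is $1$. Since there is no equality in the language, this definition covers models in inhabited Heyting-valued sets and in sheaves over spaces or locales \cite{fs1979,gss2009}. The model has a \emph{constant domain} if $E(d)=1$ for all $d$. It is \emph{topological} if $\mathbf H$ is the algebra $\mathcal O(X)$ of open sets of a space $X$. It is an \emph{$L$-model} if $\mathbf H$ validates $L$. All sentences provable in $\Q L$ are true in all $L$-models.

\begin{prop}[soundness]\label{sound}
Consider an $L$-model with a constant domain $D$. Fix a well-ordering $<$ of $D$, and let $\val{d\prec d'}$ be $1$ if $d<d'$ and $0$ otherwise. If $A$ has an $\infty$-proof over $L$, then $\val{A}_h=1$ for every variable assignment $h$.
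\end{prop}
\begin{proof}
Following \cite{rsh2026}, we argue for all $\infty$-proofs at once, by transfinite induction with a subinduction on the local height. The transfinite induction is on $h(v)$.

Case 1. The $\infty$-proof is a single leaf. The scheme (\ref{lin}) has value $1$ under every assignment because $<$ is linear. Hence so has every theorem of $\Q L^\prec$.

Case 2. The last rule is ($\mathsf{mp}$). The $\infty$-proofs of both premises have smaller local height, so both premises, and therefore $A$, have value $1$ under $h$.

Case 3. The last rule is ($\mathsf{nec}$), and $A=\Box B$. Then $\val{A}_h$ is the meet of the values of $B$ under the assignments obtained from $h$ by giving $v$ a value $d<h(v)$. All these values equal $1$ by the main induction hypothesis.
\end{proof}

\begin{prop}\label{valid}
The sentence $\Phi_n$ is true in every $\BW_n$-model.
\end{prop}
\begin{proof}
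Suppose first that the domain is constant, and interpret $\prec$ by a well-ordering. By Propositions \ref{cyclic} and \ref{sound}, the sentence $\forall u\,G(u)$ is true. By Lemma \ref{step}, so is $\Phi_n$, which does not contain $\prec$.

Given an arbitrary model, define a constant-domain model with the same $\mathbf H$, $D$ and $P_j$. The new values of $A_s(d,d')$ and $S_s(d,d')$ are the old ones intersected with $E(d)\wedge E(d')$, and the new value of $\Lambda(d)$ is the old one intersected with $E(d)$. Every quantifier of $\Phi_n$ is universal, and its variable occurs in a conjunct of the form $A_s$, $S_s$ or $\Lambda$ in the premise of the implication that follows. Under such premises, the old and new values of atomic formulas agree. Hence $\Phi_n$ has the same value in the two models.
\end{proof}

\section{Functor models}
\label{s3}

To show that $\Phi_n$ is unprovable, we use the functor semantics of S. Ghilardi \cite{ghilardi1989}.

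A \emph{functor model} consists of a small category, a functor $D$ from it to nonempty sets and, for each $k$-ary predicate symbol, relations on the sets $D(c)^k$ that are preserved by all arrows. We write $f$ for $D(f)$. The relation $c\Vdash A(\bar d)$, where $\bar d$ is a tuple from $D(c)$, is defined locally for atomic formulas and for $\bot,\wedge,\vee,\exists$. Further,
\begin{itemize}
\item $c\Vdash A(\bar d)\to B(\bar d)$ if $c'\Vdash A(f\bar d)$ implies $c'\Vdash B(f\bar d)$ for every $f\colon c\to c'$;
\item $c\Vdash\forall x\,A(x,\bar d)$ if $c'\Vdash A(d',f\bar d)$ for every $f\colon c\to c'$ and every $d'\in D(c')$.
\end{itemize}
The intuitionistic predicate calculus is sound for functor models. The \emph{cone} of $c$ is the set of arrows with source $c$, preordered by $f\leqslant gf$. For a formula $A(\bar d)$, the arrows $f\colon c\to c'$ with $c'\Vdash A(f\bar d)$ form an upward closed subset of the cone, and the connectives act on these subsets as in Kripke semantics. Consequently, if $L$ is valid on all cones, then all theorems of $\Q L$ hold in the model.

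Consider four objects $\ob_0,\ob_1,\ot,\oo$ with the sets
\begin{gather*}
D(\ob_s)=\{*,a,m,m',m''\},\qquad D(\ot)=\{*,a_0,a_1,m_0,m_1,r_0,r_1,r_2\},\\
D(\oo)=\{*,m,r_3,\dotsc,r_{n-1}\}
\end{gather*}
and the following functions, where $i\in\{0,1\}$, $4\leqslant j<n$, and every element not mentioned is sent to $*$:
\[
\begin{array}{ll}
\alpha_s\colon\ob_s\to\ot, & a\mapsto a_s,\quad m\mapsto m_s,\quad m'\mapsto r_0,\quad m''\mapsto r_{1+s};\\
\beta_s\colon\ob_s\to\oo, & m\mapsto m,\quad m'\mapsto r_3,\quad m''\mapsto r_3;\\
\gamma_{i,s}\colon\ot\to\ob_s, & a_i\mapsto a,\quad m_i\mapsto m'',\quad m_{1-i}\mapsto m';\\
\delta_s\colon\oo\to\ob_s, & m\mapsto m';\\
\varepsilon_{s,j}\colon\ob_s\to\oo, & m\mapsto r_j.
\end{array}
\]
Let $\mathbf C$ be the finite category generated by these functions. Parallel arrows are equal if they are equal as functions. We also need a graded version $\mathbf C^\omega$. Its objects are the pairs $(c,k)$, where $k\in\mathbb N$ is called the \emph{level}, and $D(c,k)=D(c)$. It is generated in the same way, with $\alpha_s$ and $\beta_s$ preserving the level and $\gamma_{i,s}$, $\delta_s$ and $\varepsilon_{s,j}$ raising it by one.

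\begin{lem}\label{width}
Every cone of $\mathbf C^\omega$ and of $\mathbf C$ is a union of at most $n$ chains, and hence validates $\BW_n$.
\end{lem}
\begin{proof}
Forgetting levels maps the cone of $(c,0)$ monotonically onto the cone of $c$. So it suffices to consider $\mathbf C^\omega$. The identity is the least element of a cone and can be added to any chain. Call an arrow \emph{live} if it sends one of $a,a_0,a_1$ to an element other than $*$. Note that $m$ is not in the image of any non-identity arrow with target $(\ob_s,k)$.

Case 1. The source is $(\ob_s,k)$. The non-identity arrows of level $k$ are $\alpha_s$ and $\beta_s$. All arrows to higher levels send $m'$ and $m''$ to $*$, and their values on the pair $(a,m)$ are as follows:
\[
\begin{array}{l|l|l}
\text{target} & \text{level } k+1 & \text{levels above } k+1\\ \hline
\ob_{s'} & (a,m''),\ (*,m') & (a,*),\ (*,*)\\
\ot & (a_0,r_1),\ (a_1,r_2),\ (*,r_0) & (a_0,*),\ (a_1,*),\ (*,*)\\
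\oo & (*,r_3),\dotsc,(*,r_{n-1}) & (*,*)
\end{array}
\]
For each $s'$, the arrows in the table that send $a$ to $a\in D(\ob_{s'})$ or to $a_{s'}$ form a chain, linked by $\alpha_{s'}$ and $\gamma_{s',s'}$. The arrow $\alpha_s$ lies below both chains. Apart from the $n-4$ arrows $\varepsilon_{s,j}$, there is at most one non-live arrow to each object. Those with targets $\ob_0$ and $\ot$ form one chain. Those with targets $\ob_1$ and $\oo$, including $\beta_s$, form another. This gives $2+2+(n-4)=n$ chains.

Case 2. The source is $(\ot,k)$. A non-identity live arrow keeps exactly one element $a_i$ different from $*$, and it is determined by $i$, its target and the image of $a_i$. As in Case 1, these arrows form two chains for each $i$. The non-live arrows are the arrow to $(\oo,k+1)$ that sends $m_0$ and $m_1$ to $r_3$, and constant maps to higher levels. They again form two chains. This gives $6\leqslant n$ chains.

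Case 3. The source is $(\oo,k)$. The arrows to level $k+1$ send $m$ to $m'$, $r_0$ or $r_3$, according to the target, and the arrows to higher levels are constant. They form two chains.
\end{proof}

We define a functor model over $\mathbf C$. Let $\Lambda$ hold everywhere. Let $P_j(x)$ hold if $x$ is $r_j$ or one of $*,a,a_0,a_1$. This relation is preserved by the generators. Moreover, $r_j$ is the only element that satisfies $P_j$ and no other $P_i$. Therefore,
\begin{equation}\label{reach}
c\nVdash W_j(x)\iff\text{some arrow with source $c$ sends $x$ to $r_j$}.
\end{equation}
Call $x$ \emph{active} if $c\nVdash T(x)$. The active elements are $m,m_0,m_1,m'$ and $r_0$, and images of inactive elements are inactive. We declare that
\begin{itemize}
\item $c\Vdash A_s(x,u)$ if $x$ is inactive, or $(c,x,u)$ is $(\ob_s,m',a)$ or $(\ot,r_0,a_s)$;
\item $c\Vdash S_s(x,y)$ if $x$ is inactive, or $(c,x,y)$ is $(\ob_s,m',m)$ or $(\ot,r_0,m_s)$.
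\end{itemize}
These relations are preserved. Indeed, $\alpha_s$ sends the first triple in each line to the second, and all other generators make $m'$ and $r_0$ inactive.

\begin{prop}\label{refute}
In this model, $\Gamma$ holds at every object and $\ob_0\nVdash F(m)$. Hence $\Phi_n$ is refuted.
\end{prop}
\begin{proof}
At $\ob_s$, the element $m$ can be sent to every $r_j$ with $j\geqslant 1$. For $j=1+s'$ use $\alpha_{s'}\gamma_{s,s'}\alpha_s$, for $j=3$ use $\beta_0\delta_0\beta_s$, and for $j\geqslant 4$ use $\varepsilon_{s,j}$. By (\ref{reach}), $\ob_s\nVdash U(m)$. Since $\ob_s\Vdash S_s(m',m)$ and $m'$ is active, we obtain
\begin{equation}\label{fail}
\ob_s\Vdash A_s(m',a),\qquad\ob_s\nVdash Z_s(m').
\end{equation}
The arrow $\gamma_{1,s}\alpha_0\colon\ob_0\to\ob_s$ sends $m$ to $m'$. Thus (\ref{fail}) shows that both universal disjuncts of $F(m)$ fail at $\ob_0$. So does $U(m)$.

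To verify $\Gamma$, it suffices to show that no object forces the premise of (\ref{h1}) or (\ref{h2}) with an active $x$, since (\ref{h3}) is trivial. For (\ref{h1}), this is clear from the definition of $A_s$. If $x$ is active and $c$ forces $S_s(x,y)$ and $A_{1-s}(x,u)$, then $c=\ot$, $x=r_0$, $y=m_s$ and $u=a_{1-s}$. The arrow $\gamma_{1-s,s'}$ sends $(y,u)$ to $(m',a)$. By (\ref{fail}), $\ot\nVdash A_{s'}(y,u)\to Z_{s'}(y)$, as required.
\end{proof}

\section{Topological realization}
\label{s4}

The model just constructed has no counterpart among $\BW_n$-models. In this section, we show that finite functor models without cycles do have topological counterparts. As in \cite{rsh2026}, each point is placed under the points constructed earlier. We attach it by ultrafilters, as in Shehtman's ultrabouquets \cite{shehtman2005}, so that no additional successors appear. The difficulty is that different paths with the same composite must lead to the same ultrafilter.

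Fix a functor model in which the category and all sets $D(c)$ are finite. Assume that the objects have \emph{heights} in $\mathbb N$ that strictly decrease along non-identity arrows. Let $K$ be a set of cardinality $\beth_\omega$. It will be the constant domain. We use Sikorski's extension criterion and extension theorem for Boolean homomorphisms \cite[\S5]{koppelberg1989}.

By recursion on the height of $c$, we define a Stone space $M_c$. Given $M_c$, let $\cB_c$ be the complete Boolean algebra of its regular open sets, and let $G_c$ be the Stone space of $\cB_c$. The clopen subsets of $M_c$ form a dense subalgebra of $\cB_c$, and this inclusion induces a continuous surjection $p\colon G_c\to M_c$. The space $M_c$ consists of the tuples $(e,(q_f)_f)$ such that $e\in D(c)^K$ and, for every non-identity arrow $f\colon c\to c'$,
\begin{equation}\label{match}
q_f\in G_{c'},\qquad p(q_f)=(f\circ e,\,(q_{gf})_g).
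\end{equation}
Here $g$ ranges over the non-identity arrows with source $c'$. This is a closed subset of a product of Stone spaces. It is nonempty: given $e$, we can choose the $q_f$ in order of increasing height of $c'$, since $p$ is surjective. The algebra of clopen subsets of $M_c$ is generated by the sets
\[[k:d]=\{e(k)=d\},\qquad[f:V]=\{V\in q_f\},\]
where $k\in K$, $d\in D(c)$ and $V\in\cB_{c'}$.

We will need many points with surjective $e$. To find them, we use supports, as in the theory of forcing. Every permutation $\pi$ of $K$ induces automorphisms of the algebras $\cB_c$, with $\pi[k:d]=[\pi k:d]$ and $\pi[f:V]=[f:\pi V]$. For $I\subset K$, define subalgebras $\cA_c(I)\subset\cB_c(I)$ of $\cB_c$ by recursion. The algebra $\cA_c(I)$ is generated by the sets $[k:d]$ with $k\in I$ and the sets $[f:V]$ with $V\in\cB_{c'}(I)$. The algebra $\cB_c(I)$ consists of those $V$ for which both $V$ and its complement in $\cB_c$ are joins of elements of $\cA_c(I)$. Clearly, these algebras increase with $I$, $\pi\cA_c(I)=\cA_c(\pi I)$, and $|\cB_c(I)|\leqslant 2^{|\cA_c(I)|}$.

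\begin{lem}\label{subst}
Let $\tau\colon K\to K\sqcup D(c)$. For $j=1,2$, let $I_j\subset K$, and let $\pi_j$ be a permutation of $K$ that agrees with $\tau$ on $I_j$. Then there is a continuous map $\sigma\colon M_c\to M_c$ such that
\begin{itemize}
\item $\sigma^{-1}A=\pi_jA$ for all $A\in\cA_c(I_j)$;
\item $\sigma(M_c)\subset[k:d]$ whenever $\tau(k)=d\in D(c)$.
\end{itemize}
\end{lem}
\begin{proof}
For every arrow $f\colon c\to c'$, including the identity, we construct continuous maps $\sigma_f\colon M_{c'}\to M_{c'}$ and $\hat\sigma_f\colon G_{c'}\to G_{c'}$ such that $p\hat\sigma_f=\sigma_fp$ and
\begin{equation}\label{inv}
V\in\hat\sigma_f(q)\iff\pi_jV\in q\qquad\text{for }V\in\cB_{c'}(I_j).
\end{equation}
The construction is by recursion on the height of $c'$. For $e\in D(c')^K$, let $e^f(k)$ be $e(\tau k)$ if $\tau k\in K$, and $f(\tau k)$ otherwise. Put
\[\sigma_f(e,(q_g)_g):=(e^f,(\hat\sigma_{gf}(q_g))_g).\]
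This tuple satisfies (\ref{match}), because $g\circ e^f=(g\circ e)^{gf}$ and $p\hat\sigma_{gf}=\sigma_{gf}p$. For $A\in\cA_{c'}(I_j)$ we have $\sigma_f^{-1}A=\pi_jA$. Indeed, on the generators this follows from the choice of $\pi_j$ and from (\ref{inv}) for the arrows $gf$.

We now look for an endomorphism of $\cB_{c'}$ that equals $\sigma_f^{-1}$ on clopen sets and $\pi_j$ on $\cB_{c'}(I_j)$. Since $\cB_{c'}$ is complete, it suffices to check that
\[A\wedge V_1\wedge V_2=0\quad\Longrightarrow\quad\sigma_f^{-1}A\wedge\pi_1V_1\wedge\pi_2V_2=0\]
for clopen $A$ and $V_j\in\cB_{c'}(I_j)$. Each $V_j$ is a join of sets $Y_j\in\cA_{c'}(I_j)$. For any two such sets $Y_1$ and $Y_2$,
\[\sigma_f^{-1}A\cap\pi_1Y_1\cap\pi_2Y_2=\sigma_f^{-1}(A\cap Y_1\cap Y_2)=\emptyset.\]
As $\pi_j$ preserves joins, the implication follows by distributivity. Let $\hat\sigma_f$ be the Stone dual of the resulting endomorphism. This completes the recursion, and we take $\sigma:=\sigma_{\mathrm{id}}$.
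\end{proof}

\begin{lem}\label{support}
For every $c$, there is a cardinal $\lambda<\beth_\omega$ such that each element of $\cB_c$ belongs to $\cB_c(I)$ for some $I$ with $|I|\leqslant\lambda$. Likewise, each clopen subset of $M_c$ belongs to $\cA_c(I)$ for some $I$ with $|I|\leqslant\lambda$.
\end{lem}
\begin{proof}
We use induction on the height of $c$. By the induction hypothesis, there is an infinite $\kappa<\beth_\omega$ such that each clopen subset of $M_c$ lies in some $\cA_c(I)$ with $|I|\leqslant\kappa$. The cardinalities of these algebras $\cA_c(I)$ are bounded by a finite iterated exponential of $\kappa$. Choose a bound $\lambda<\beth_\omega$ for them with $\lambda^\kappa=\lambda$.

We claim that among any $\lambda^+$ nonempty clopen sets $Y_\xi$ there are two that intersect. Let $Y_\xi\in\cA_c(I_\xi)$, where $|I_\xi|\leqslant\kappa$. By the $\Delta$-system lemma \cite[Theorem II.1.6]{kunen1980}, we may assume that the pairwise intersections of the $I_\xi$ are all equal to one set $R$, and that all $I_\xi\setminus R$ have the same cardinality. Choose permutations $\pi_\xi$ that fix $R$ pointwise and map $I_\xi$ onto $I_0$. Since $|\cA_c(I_0)|\leqslant\lambda$, we have $\pi_\xi Y_\xi=\pi_\eta Y_\eta$ for some $\xi\neq\eta$. Let $\tau\colon K\to K$ agree with $\pi_\xi$ on $I_\xi$ and with $\pi_\eta$ on $I_\eta$. Lemma \ref{subst} gives
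\[\sigma^{-1}(Y_\xi\cap Y_\eta)=\pi_\xi Y_\xi\cap\pi_\eta Y_\eta\neq\emptyset,\]
which proves the claim.

Any $V\in\cB_c$ and its complement are joins of families of pairwise disjoint clopen sets. By the claim, these families have size at most $\lambda$. It remains to take the union of the corresponding sets $I$.
\end{proof}

For $x\in G_c$, we write $p(x)=(e_x,(q_{x,f})_f)$. Put
\[X_c:=\{x\in G_c\mid e_x\colon K\to D(c)\text{ is surjective}\}.\]

\begin{lem}\label{dense}
The set $X_c$ is dense in $G_c$.
\end{lem}
\begin{proof}
A nonzero element of $\cB_c$ contains a nonempty clopen set $A$. By Lemma \ref{support}, $A\in\cA_c(I)$ for some $I$ with $|I|<|K|$. Choose distinct $k_d\in K\setminus I$ for $d\in D(c)$. Let $\tau(k_d)=d$, and let $\tau$ be the identity elsewhere. By Lemma \ref{subst}, applied with $I_1=I_2=I$ and the identity permutation, $\sigma(A)\subset A\cap\bigcap_d[k_d:d]$. So this clopen set is nonempty, and every ultrafilter containing it lies in $X_c$.
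\end{proof}

\begin{prop}[realization]\label{realize}
There is a topological model with the constant domain $K$ such that
\begin{itemize}
\item its algebra validates every propositional formula valid on all cones;
\item every sentence true in it holds at all objects of the functor model.
\end{itemize}
\end{prop}
\begin{proof}
By Lemma \ref{dense}, the map $V\mapsto\{x\in X_c\mid V\in x\}$ embeds $\cB_c$ into $\mathcal P(X_c)$. Since $\cB_c$ is complete, this embedding has a left inverse $\rho_c\colon\mathcal P(X_c)\to\cB_c$ that is a Boolean homomorphism. Let $X$ be the disjoint union of the sets $X_c$. For $x\in X_c$ and $f\colon c\to c'$, we define an ultrafilter $x\cdot f$ on $X$. If $f$ is the identity, it is the principal ultrafilter of $x$. Otherwise,
\[Y\in x\cdot f\iff\rho_{c'}(Y\cap X_{c'})\in q_{x,f}.\]
In the latter case, for every clopen $A\subset M_{c'}$, the set $\{x'\in X_{c'}\mid p(x')\in A\}$ belongs to $x\cdot f$ if and only if $p(q_{x,f})\in A$. We apply this, together with (\ref{match}), to $A=[g:\rho_{c''}(Y\cap X_{c''})]$, where $g\colon c'\to c''$, and to Boolean combinations of the sets $[k:d]$. We obtain
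\begin{align}
\{x'\in X_{c'}\mid Y\in x'\cdot g\}\in x\cdot f&\iff Y\in x\cdot(gf),\label{assoc}\\
\{x'\in X_{c'}\mid e_{x'}(\bar k)\in R\}\in x\cdot f&\iff f(e_x(\bar k))\in R\label{coord}
\end{align}
for every finite tuple $\bar k$ from $K$ and every relation $R$ on $D(c')$. The cases involving an identity arrow are trivial.

For $x\in X_c$, put $\theta_x(Y):=\{f\mid Y\in x\cdot f\}$. This is a Boolean homomorphism from $\mathcal P(X)$ to the power set of the cone of $c$. Let $\Int Y$ be the set of those $x$ for which $\theta_x(Y)$ is the whole cone. Since cones are finite, (\ref{assoc}) gives
\[\theta_x(\Int Y)=\{f\mid gf\in\theta_x(Y)\text{ for all }g\}.\]
It follows that $\Int$ is the interior operator of a topology on $X$. It also follows that $\theta_x$ restricts to a Heyting homomorphism from $\mathcal O(X)$ to the upward closed subsets of the cone. As $x\in Y$ if and only if $\mathrm{id}\in\theta_x(Y)$, these homomorphisms are jointly injective. This proves the first assertion.

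For atomic $A$, define the value of $A(\bar k)$ by
\begin{equation}\label{truth}
x\in\val{A(\bar k)}\iff c\Vdash A(e_x(\bar k))\qquad\text{for }x\in X_c.
\end{equation}
This set is open by (\ref{coord}), since arrows preserve atomic relations. We check (\ref{truth}) for all $A$ by induction. The cases of $\bot$, $\wedge$ and $\vee$ are immediate, and the case of $\exists$ follows from the surjectivity of $e_x$.

The value of $(A\to B)(\bar k)$ is the interior of a set whose trace on each $X_{c'}$ has the form $\{x'\mid e_{x'}(\bar k)\in R_{c'}\}$. Here $R_{c'}$ consists of the tuples $\bar d$ such that $c'\Vdash A(\bar d)$ implies $c'\Vdash B(\bar d)$. The value of $\forall u\,A(u,\bar k)$ is the interior of $\bigcap_{l\in K}\val{A(l,\bar k)}$. Since each $e_{x'}$ is surjective, the traces of this intersection have the same form, with $R_{c'}$ consisting of the tuples $\bar d$ such that $c'\Vdash A(d',\bar d)$ for all $d'\in D(c')$. By (\ref{coord}), in both cases $x$ lies in the interior if and only if $f(e_x(\bar k))\in R_{c'}$ for every $f\colon c\to c'$. This is the corresponding forcing clause.

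Since all $X_c$ are nonempty, the second assertion follows from (\ref{truth}).
\end{proof}

\section{Algebraic and topological incompleteness}
\label{s5}

\begin{thm}[incompleteness]\label{main}
For every $n\geqslant 6$, there is a tabular intermediate logic $L_n\supset\BW_n$ with the following property. If $\BW_n\subset L\subset L_n$, then $\Phi_n$ is true in all $L$-models but is not provable in $\Q L$. In particular, $\Q L_n$ and $\Q\BW_n$ are incomplete with respect to complete Heyting algebras and topological spaces, both with constant domains and with Heyting-valued sets.
\end{thm}
\begin{proof}
Let $L_n$ be the logic of the disjoint union of the four cones of $\mathbf C$. This preorder is finite, so $L_n$ is tabular. By Lemma \ref{width}, $\BW_n\subset L_n$. Every $L$-model is a $\BW_n$-model, so $\Phi_n$ is true in it by Proposition \ref{valid}. On the other hand, all theorems of $\Q L$ hold in the functor model of \S\ref{s3}, and $\Phi_n$ does not, by Proposition \ref{refute}.
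\end{proof}

\begin{thm}[non-axiomatizability]\label{nonre}
Let $n\geqslant 6$, and let $\mathcal K$ be a class of $\BW_n$-models that contains all topological $\BW_n$-models with constant domains. Then the set of sentences true in all models of $\mathcal K$ is not recursively enumerable.
\end{thm}
\begin{proof}
Let $\mathcal M$ be a two-counter machine with the initial state $1$ and the halting state $0$, started with empty counters. The set of such machines that never halt is not recursively enumerable \cite{minsky1967}. We effectively construct a sentence $\Psi$ that is true in all models of $\mathcal K$ if and only if $\mathcal M$ never halts.

Take a unary symbol $O$, a binary symbol $N$ and a ternary symbol $R_i$ for each state $i$. Let $\Theta$ be the conjunction of $\exists u\,O(u)$, $\forall u\exists u'\,N(u,u')$ and the universal closures of the following formulas, for $s=0,1$. If in state $i$ the machine increments the first counter and goes to $j$, we take
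\[R_i(x,u,w)\wedge S_s(x,y)\wedge N(u,u')\to R_j(y,u',w)\vee T(x).\]
If it goes to $j$ when the first counter is zero, and otherwise decrements it and goes to $j'$, we take
\begin{align*}
R_i(x,u,w)\wedge S_s(x,y)\wedge O(u)&\to R_j(y,u,w)\vee T(x),\\
R_i(x,u,w)\wedge S_s(x,y)\wedge N(u',u)&\to R_{j'}(y,u',w)\vee T(x).
\end{align*}
The second counter is treated in the same way. Put $\Lambda'(x):=\exists u\exists w\bigvee_{i\neq 0}R_i(x,u,w)$. Let $\Gamma'$ be obtained from $\Gamma$ by deleting (\ref{h3}) and replacing $\Lambda$ with $\Lambda'$. Finally,
\[\Psi:=\Theta\wedge\Gamma'\to\forall x\forall u\,\bigl(O(u)\wedge R_1(x,u,u)\to F(x)\bigr).\]

Case 1. The machine never halts. Put $O_0(u):=O(u)$ and $O_{l+1}(u):=\exists u'\,(O_l(u')\wedge N(u',u))$. If the configuration after $k$ steps is $(i,l,l')$, let
\[J_k(x):=\exists u\exists w\,\bigl(O_l(u)\wedge O_{l'}(w)\wedge R_i(x,u,w)\bigr).\]
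Intuitionistically, $J_k(x)$ implies $\Lambda'(x)$, and $\Theta$ implies $J_k(x)\wedge S_s(x,y)\to J_{k+1}(y)\vee T(x)$. Consider any $\BW_n$-model. Since $\Lambda$ does not occur in $\Psi$, we may reinterpret it by $\val{\Lambda(d)}:=\bigvee_k\val{J_k(d)}$. Then $\val{\Theta\wedge\Gamma'}\leqslant\val{\Gamma}$. By Proposition \ref{valid}, $\val{\Theta\wedge\Gamma'}\leqslant\val{\forall x\,(J_0(x)\to F(x))}$. As $O(u)\wedge R_1(x,u,u)$ implies $J_0(x)$, the sentence $\Psi$ is true.

Case 2. The machine halts after $\ell\geqslant 1$ steps. Take the full subcategory of $\mathbf C^\omega$ on the levels $0,\dotsc,\ell+2$. It is finite, and its non-identity arrows decrease a suitable height function. By Lemma \ref{width}, its cones validate $\BW_n$. Add to each domain the numbers $0,\dotsc,\ell+1$, fixed by all arrows and satisfying all $P_j$. Define $P_j$ on the other elements, activity, $A_s$ and $S_s$ as in \S\ref{s3}, now referring to the arrows of this category. Then (\ref{reach}) holds, and the relations are preserved as before.

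Let $O$ hold only of $0$. Let $N(u,u')$ hold if $u\in\{0,\dotsc,\ell\}$ and $u'=u+1$, or if $u\notin\{0,\dotsc,\ell\}$ and $u'=\ell+1$. The \emph{date} of an active element at level $k$ is $k$ for $m,m_0,m_1$, and $k-1$ for $m',r_0$. An arrow that keeps an element active preserves its date. Let $R_i(x,u,w)$ hold if $x$ is inactive, or if $x$ has a date $k\in\{0,\dotsc,\ell\}$ and $(i,u,w)$ is the configuration after $k$ steps. All these relations are preserved by arrows.

If $x$ is active and $R_i(x,u,w)$ holds with $i\neq 0$, then $x$ has a date $k<\ell$, and $u,w\leqslant k$. If $S_s(x,y)$ also holds, then $y$ is active and has the date $k+1$. It follows that $\Theta$ holds everywhere. The proof of Proposition \ref{refute} verifies (\ref{h1}) without change. Its verification of (\ref{h2}) for an element of date $k$ uses only the levels up to $k+3$, and these are available when $k<\ell$. Hence $\Gamma'$ holds everywhere. The same proof shows that $F(m)$ fails at $(\ob_0,0)$, where $O(0)$ and $R_1(m,0,0)$ hold. So the functor model refutes $\Psi$. By Proposition \ref{realize}, $\Psi$ is not true in some topological $\BW_n$-model with a constant domain.
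\end{proof}

\section{Conclusion}
\label{s6}

Completeness of the algebra of truth values thus imposes an induction principle on quantifiers, even when the propositional logic is tabular. We mention three questions that our results leave open.

First, the proof needs $n\geqslant 6$, and we do not know what happens for smaller widths. More generally, one would like to describe the tabular logics $L$ for which $\Q L$ is complete. The three-valued logic has this property by \cite{harding2008}.

Second, Theorem \ref{nonre} gives only $\Pi^0_1$-hardness. The exact complexity of the predicate logics of complete Heyting algebras of bounded width remains to be determined. We also do not know whether the predicate logic of the complete algebras validating $L_n$ is recursively enumerable, since the finite acyclic models used above have unbounded depth.

Finally, for scattered spaces, non-well-founded derivations give a complete calculus \cite{rsh2026}. It would be interesting to find an infinitary calculus of this kind for the complete Heyting algebras in a given finitely generated variety.

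\end{document}
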